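# Sample complexity of matrix and tensor normal models by nets and level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franks, Oliveira, Ramachandran and Walter proved near-optimal error bounds, free of condition numbers, for the maximum likelihood estimator in the tensor and matrix normal models. The existing proofs rest on spectral expansion of random quantum channels. We give short proofs whose only outside tools are the tail bound for a Gaussian quadratic form and the volume bound for nets. The tensor bound follows from one scalar inequality and one net. The matrix bound follows by growing the level sets of the estimator's eigenvalues. We also improve the failure probability for tensors and correct a normalisation in the matrix statement.

## 1. Introduction

Let $k\ge2$, $D=d_1\cdots d_k$ and $d_{\max}=\max_a d_a$. Let $\mathcal P$ be the set of products $\Theta_1\otimes\cdots\otimes\Theta_k$ of positive definite $d_a\times d_a$ matrices. We observe independent samples $x_1,\dots,x_n\sim\mathcal N(0,\Theta^{-1})$ with $\Theta\in\mathcal P$, and we put $N=nD$. The maximum likelihood estimator (MLE) $\hat\Theta$ minimises
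$$
f_x(\Omega)=\frac1N\sum_{\ell=1}^n x_\ell^T\Omega x_\ell-\frac1D\log\det\Omega,\qquad \Omega\in\mathcal P .
$$
Write $\|\cdot\|$ for the operator norm. The Fisher–Rao and Thompson distances are
$$
d_{\rm FR}(\hat\Theta,\Theta)=\tfrac1{\sqrt2}\|\log(\Theta^{-1/2}\hat\Theta\Theta^{-1/2})\|_F,\qquad
d_{\rm op}(\hat\Theta,\Theta)=\|\log(\Theta^{-1/2}\hat\Theta\Theta^{-1/2})\| .
$$

Kronecker factors are determined only up to scalars. Call them *balanced* if $(\det\Theta_a)^{1/d_a}$ does not depend on $a$. For $k=2$ and $d_1\le d_2$, call them *anchored* if $\det\Theta_1=1$. We always normalise $\Theta$ and $\hat\Theta$ in the same way.

### 1.1 Results

The main theorem of [1] has two parts, Theorems 1.10 and 1.11 there. We prove both.

**Theorem 1 (tensors).** Let $t\ge1$ and $n\ge 4000\,k^2d_{\max}^3t^2/D$. With probability at least $1-e^{-kd_{\max}^2t^2}$, the MLE exists and is unique, and for balanced factors
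$$
d_{\rm FR}(\hat\Theta,\Theta)\le 32\,t\,\frac{\sqrt k\,d_{\max}}{\sqrt n},\qquad
d_{\rm FR}(\hat\Theta_a,\Theta_a)\le 32\,t\,\frac{\sqrt{kd_a}\,d_{\max}}{\sqrt{nD}}\quad(1\le a\le k).
$$

The threshold and rates are those of [1, Theorem 1.10]. The failure probability there is $ke^{-c_1t^2d_{\max}}+k^2(\sqrt{nD}/(kd_{\max}))^{-c_2d_{\min}}$.

**Theorem 2 (matrices).** There is a universal constant $C$ with the following property. Let $k=2$, $2\le d_1\le d_2$, $t\ge1$ and $n\ge Ct^2d_2/d_1$. With probability at least $1-e^{-t^2d_1}$, the MLE exists and is unique, and for anchored factors
$$
d_{\rm op}(\hat\Theta_1,\Theta_1)\le Ct\sqrt{\frac{d_1}{nd_2}}\,\log d_1,\qquad
d_{\rm op}(\hat\Theta_2,\Theta_2)\le Ct\sqrt{\frac{d_2}{nd_1}}\,\log d_1 .
$$
For balanced factors the same bounds hold, with $Cd_2/(nd_1)$ added to the first.

These are the rates and the probability of [1, Theorem 1.11], which makes the stronger assumption $n\ge C(d_2/d_1)\max\{\log d_2,\ t^2\log^2d_1\}$.

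That theorem is printed for balanced factors and without the added term. Its proof, however, ends with a factorisation that is not rebalanced. Section 6 shows that the added term is necessary for balanced factors, so the printed form can fail when $d_2\gg d_1$. Our proof gives the printed rates both for anchored factors and for the factorisation actually used in [1]. The added term is absorbed whenever $n\ge(d_2/d_1)^3$.

### 1.2 Previous proofs

**The tensor case in [1].** The proof uses Pisier's moment method [5] to show that random completely positive maps are quantum expanders. It deduces strong geodesic convexity at the true parameter. It then extends this to a ball by perturbing each block of the Hessian.

**The matrix case in [1].** The proof bounds a Cheeger constant and converts it into a spectral gap using results of Franks and Moitra [4]. It shows that the gap survives one whitening step. It then invokes the operator scaling theorem of Kwok, Lau and Ramachandran [3], which is proved by analysing a gradient flow. Ramachandran's thesis [6] develops the gradient flow approach further.

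**He and Cheng [2].** This is the strongest tensor result I know. It lowers the threshold to $nD\ge Ck^2d_{\max}^2t^2$. It also bounds the Thompson error by $O(td_a/\sqrt N)$ for the largest factors, and for the unit-determinant part of every factor. The failure probability keeps a term that is polynomial in $N$. The proof takes Pisier's bound from [1] as input. It adds a transport of the Hessian, a sensitivity bound for a constrained MLE, an equivariant Kirszbraun extension and Gaussian concentration.

### 1.3 What is new

The main contribution is the pair of proofs. They use no spectral gap, moment method, Cheeger inequality, Hessian perturbation, scaling algorithm or extension theorem. No result of [1]–[6] is assumed.

* For tensors, the inequality $e^z\ge1+z+z^2/3$ on $[-1,1]$ bounds $f_x$ below by a single quadratic polynomial in $\log\Omega$. At the stated sample size, one net controls this polynomial.
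* For matrices, we work in the eigenbases of a minimiser, where the data become a weighted bipartite graph. Lowering all eigenvalues above a threshold cannot improve the objective. This forces the level sets to grow geometrically, so the spectrum lies in a short interval.

Several ideas are borrowed. Geodesic convexity of $f_x$ is due to Wiesel [7]. Localising a minimiser by testing a sphere is classical; see for example [8]. The whitening step is from [1], and cuts defined by projections appear in [1, 4]. The Jensen comparison in Section 5 follows the treatment of random projections in [11]. Growing level sets is a familiar method for potentials on expander graphs [9]. Vertex expansion is also used to bound the scaling factors of nonnegative matrices in [10].

We do not recover the quadratic threshold of [2] for $k\ge3$, or its removal of the logarithm from the error. The minimax lower bounds and the algorithmic theorems of [1] are separate results and are not treated here.

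## 2. Preliminaries

### Two standard tools

**Quadratic forms** ([12, Lemma 1]; [13, Section 2.4 and Example 2.12]). Let $g$ be a standard Gaussian vector, $M$ a symmetric matrix, and $Z=g^TMg-\operatorname{tr}M$. For $v>0$,
$$
\Pr\big(|Z|>2\|M\|_F\sqrt v+2\|M\|v\big)\le2e^{-v}. \tag{1}
$$
This is the Chernoff bound obtained from
$$
\log\mathbb Ee^{\lambda Z}\le\frac{\lambda^2\|M\|_F^2}{1-2|\lambda|\|M\|}\qquad(2|\lambda|\|M\|<1).
$$
By Jensen's inequality, (1) therefore also holds with $Z$ replaced by any conditional expectation of $Z$.

**Nets** (see [14, Section 5.2.2]). The unit ball and the unit sphere of a $p$-dimensional normed space each have a $\theta$-net with at most $(1+2/\theta)^p$ points. By the triangle inequality, passing from the maximum over such nets to the supremum costs at most:

* a factor $(1-\theta)^{-1}$ for the absolute value of a linear form;
* a factor $(1-2\theta)^{-1}$ for the absolute value of a quadratic form, or the norm of a bilinear map.

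### Reduction to the identity

If $g=g_1\otimes\cdots\otimes g_k$ is invertible, then $f_{gx}(\Omega)=f_x(g^T\Omega g)+\text{const}$. Hence
$$
\hat\Theta(x)=g^T\,\hat\Theta(gx)\,g. \tag{2}
$$
Take $g=\Theta^{1/2}$, so that $gx$ is standard Gaussian. If $\Omega_a$ are the normalised factors of $\hat\Theta(gx)$, then $\Theta_a^{1/2}\Omega_a\Theta_a^{1/2}$ are those of $\hat\Theta(x)$, in either normalisation, because determinants multiply. All the errors are thus unchanged, and **we assume $\Theta=I$ from now on.**

### Convexity

Let $\mathcal H$ be the linear space of matrices
$$
H=hI+\sum_{a=1}^k I\otimes\cdots\otimes H_a\otimes\cdots\otimes I, \tag{3}
$$
where $h\in\mathbb R$ and each $H_a$ is symmetric and traceless. The exponential map is a homeomorphism from $\mathcal H$ onto $\mathcal P$. The balanced factors of $e^H$ are $\exp(H_a+\frac hkI)$.

**Lemma 3.** For $\Omega\in\mathcal P$ and $H\in\mathcal H$, the function $\tau\mapsto f_x(\Omega^{1/2}e^{\tau H}\Omega^{1/2})$ is convex. Every local minimiser of $f_x$ is global. If the set of minimisers is nonempty and $\|\log\Omega\|$ is bounded on it, then it is a single point.

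*Proof.* Diagonalise $H$, with eigenvalues $\lambda_j$. The function is $\sum_jc_je^{\tau\lambda_j}$ plus an affine function of $\tau$, where $c_j\ge0$. So it is convex and analytic. Any two points of $\mathcal P$ lie on such a curve, so local minimisers are global.

If there are two distinct minimisers, $f_x$ is constant on the segment of the curve between them. By analyticity it is constant on the whole curve. The logarithm is unbounded along that curve, since $H\ne0$. ∎

## 3. Proof of Theorem 1

Put
$$
u=kd_{\max}^2t^2,\qquad s=1+\sum_ad_a\le2kd_{\max},\qquad \eta=\sqrt{5u/N}.
$$
Then $\dim\mathcal H\le u$, and the hypothesis on $n$ gives $20\eta\sqrt s\le1$.

Give $\mathcal H$ the Euclidean norm $|H|=\|H\|_F/\sqrt D$. The summands in (3) are orthogonal, so by Cauchy–Schwarz
$$
|H|^2=h^2+\sum_a\frac{\|H_a\|_F^2}{d_a},\qquad \|H\|\le|h|+\sum_a\|H_a\|_F\le\sqrt s\,|H|. \tag{4}
$$
Define a linear form and a quadratic form on $\mathcal H$ by
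$$
\Lambda(H)=\frac1N\sum_\ell x_\ell^THx_\ell-\frac{\operatorname{tr}H}D,\qquad
\Xi(H)=\frac1N\sum_\ell x_\ell^TH^2x_\ell .
$$

Fix $H$ with $|H|=1$. The matrix $I_n\otimes H/N$ has trace $\operatorname{tr}H/D$, Frobenius norm $1/\sqrt N$, and operator norm at most $\sqrt s/N$. The matrix $I_n\otimes H^2/N$ has trace $1$, Frobenius norm at most $\sqrt{s/N}$, and operator norm at most $s/N$. Apply (1) to both with $v=5u$. With probability at least $1-4e^{-5u}$,
$$
|\Lambda(H)|\le2\eta+2\sqrt s\,\eta^2\le2.1\,\eta,\qquad|\Xi(H)-1|\le2\sqrt s\,\eta+2s\eta^2\le\tfrac14 .
$$
Take a union bound over a $\frac14$-net of the unit sphere of $\mathcal H$. Outside an event of probability at most $4\cdot9^ue^{-5u}\le e^{-u}$,
$$
|\Lambda(H)|\le3\eta|H|\quad\text{and}\quad\Xi(H)\ge\tfrac12|H|^2\qquad\text{for all }H\in\mathcal H .
$$

Now let $|H|=20\eta$. Then $\|H\|\le1$ by (4). For $|z|\le1$ we have
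$$
e^z\ge1+z+z^2/2+z^3/6\ge1+z+z^2/3 .
$$
Hence $e^H\succeq I+H+H^2/3$, and
$$
f_x(e^H)-f_x(I)\ \ge\ \Lambda(H)+\tfrac13\Xi(H)\ \ge\ -60\eta^2+\tfrac{400}6\eta^2\ >\ 0 .
$$
By convexity along rays, $f_x(e^H)>f_x(I)$ whenever $|H|\ge20\eta$. So the minimum is attained, and every minimiser $e^H$ has $|H|<20\eta$. It is unique by Lemma 3. Finally, by (4),
$$
d_{\rm FR}(\hat\Theta,I)^2=\frac D2|H|^2\le\frac{1000\,u}n,
$$
$$
d_{\rm FR}(\hat\Theta_a,I)^2=\frac12\Big(\|H_a\|_F^2+\frac{d_ah^2}{k^2}\Big)\le\frac{d_a}2|H|^2\le\frac{1000\,d_au}N .
$$
Since $\sqrt{1000}<32$, the theorem follows. ∎

## 4. The level-set argument

This section is deterministic. Let $k=2$ and $d_1\ge2$, and regard the data as $d_1\times d_2$ matrices $Y_1,\dots,Y_n$. For orthogonal projections $P$ on $\mathbb R^{d_1}$ and $Q$ on $\mathbb R^{d_2}$, put
$$
w(P,Q)=\frac1N\sum_\ell\|PY_\ell Q\|_F^2,\qquad\mu(P)=\frac{\operatorname{rank}P}{d_1},\qquad\mu(Q)=\frac{\operatorname{rank}Q}{d_2}.
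$$

**Proposition 4.** Let $0<\varepsilon\le1/50$. Suppose that for all $P$ and $Q$:

* **(M)** $\ |w(P,I)-\mu(P)|\le\varepsilon\mu(P)$ and $w(I,Q)=\mu(Q)$;
* **(E)** $\ w(P,Q)\le\frac34\max\{\mu(P),\mu(Q)\}$ whenever $\mu(P)\le\frac12$.

Then $f_Y$ has a unique minimiser. It can be written as $e^{-A}\otimes e^B$, where $A,B$ are symmetric and $\|A\|,\|B\|\le175\,\varepsilon\log d_1$.

*Proof.* Let $\Delta=25\varepsilon$, let $L$ be the least integer with $1.2^L>d_1$, and let $R=L\Delta$. Since $L\le7\log d_1$, we have $R\le175\,\varepsilon\log d_1$. For $\rho>0$, let $K_\rho$ be the compact set of symmetric pairs $(A,B)$ with $\|A\|,\|B\|\le\rho$.

**Claim.** For any $\rho$, if $(A,B)$ minimises $f_Y(e^{-A}\otimes e^B)$ over $K_\rho$, then all eigenvalues of $A$ and $B$ lie in one interval of length $2R$.

We first deduce the proposition. Adding the same multiple of the identity to $A$ and $B$ does not change $e^{-A}\otimes e^B$. So any pair as in the claim can be shifted into $K_R$. In particular, the minimum over $K_{R+1}$ is attained at an interior point. This gives a local minimiser of $f_Y$, and hence a global one. Every global minimiser minimises over some $K_\rho$, so it too is represented in $K_R$. Lemma 3 now gives uniqueness.

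To prove the claim, let $A$ and $B$ have eigenvalues $\alpha_i$ and $\beta_j$, with orthonormal eigenvectors $\xi_i$ and $\zeta_j$. Put $W_{ij}=\frac1N\sum_\ell(\xi_i^TY_\ell\zeta_j)^2$. Then
$$
f_Y(e^{-A}\otimes e^B)=\sum_{i,j}W_{ij}e^{\beta_j-\alpha_i}+\frac1{d_1}\sum_i\alpha_i-\frac1{d_2}\sum_j\beta_j. \tag{5}
$$
For $S\subseteq[d_1]$ and $T\subseteq[d_2]$, write $W(S,T)=\sum_{S\times T}W_{ij}$, $\mu(S)=|S|/d_1$ and $\mu(T)=|T|/d_2$. These are the values of $w$ and $\mu$ at the projections onto the spans of the corresponding eigenvectors. So (M) and (E) apply to them.

*Step 1: a cut inequality.* For a threshold $z\in\mathbb R$, let
$$
S=\{i:\alpha_i\ge z\},\qquad T=\{j:\beta_j\ge z\},\qquad\partial=(S\times T^c)\cup(S^c\times T).
$$
We show that
$$
\sum_{(i,j)\in\partial}W_{ij}\big(1-e^{-|\alpha_i-\beta_j|}\big)\le\varepsilon\min\{\mu(S),\mu(S^c)\}. \tag{6}
$$
If all eigenvalues are at least $z$, the sum is empty. Otherwise $z>-\rho$, so we stay in $K_\rho$ when we subtract a small $\tau>0$ from every eigenvalue that is at least $z$. The derivative of (5) at $\tau=0$ is therefore nonnegative:
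$$
\sum_{S\times T^c}W_{ij}e^{\beta_j-\alpha_i}-\sum_{S^c\times T}W_{ij}e^{\beta_j-\alpha_i}-\mu(S)+\mu(T)\ge0 .
$$
By (M),
$$
\mu(T)=W([d_1],T)=W(S,[d_2])-W(S,T^c)+W(S^c,T).
$$
Substitute this, and note that $\beta_j<\alpha_i$ on $S\times T^c$ while $\beta_j>\alpha_i$ on $S^c\times T$. We get
$$
\sum_{(i,j)\in\partial}W_{ij}\,|e^{\beta_j-\alpha_i}-1|\ \le\ W(S,[d_2])-\mu(S)\ =\ \mu(S^c)-W(S^c,[d_2]).
$$
The equality holds because the total weight is $1$. Now (6) follows from (M) and the inequality $|e^y-1|\ge1-e^{-|y|}$.

*Step 2: the level sets grow.* Let $z_0$ be the largest of all the $\alpha_i$ and $\beta_j$. For $p=0,1,\dots$, let $S_p,T_p$ be the sets at threshold $z_0-p\Delta$, and put $m_p=\max\{\mu(S_p),\mu(T_p)\}$.

The set $S_0$ is nonempty. Otherwise the right side of (6) at $z_0$ would vanish, while the left side would be positive, since $W([d_1],T_0)=\mu(T_0)>0$. Thus $m_0\ge1/d_1$.

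Every pair in $S_p\times T_{p+1}^c$ or $S_{p+1}^c\times T_p$ crosses the cut at $z_0-p\Delta$ and has $|\alpha_i-\beta_j|>\Delta$. Since $1-e^{-\Delta}\ge\Delta/2$, (6) shows that these pairs have total weight at most $0.08\,\mu(S_p)$. By (M),
$$
W(S_p,T_{p+1})\ge(1-\varepsilon-0.08)\,\mu(S_p),\qquad W(S_{p+1},T_p)\ge\mu(T_p)-0.08\,\mu(S_p).
$$
Use the first inequality if $m_p=\mu(S_p)$, and the second otherwise. In both cases
$$
W(S_{p+1},T_{p+1})\ge0.9\,m_p .
$$
If $\mu(S_{p+1})\le\frac12$, then (E) gives $m_{p+1}\ge1.2\,m_p$. So $\mu(S_L)\le\frac12$ would force $m_L\ge1.2^L/d_1>1$, which is impossible. Hence more than half of the $\alpha_i$ lie within $R$ of the largest eigenvalue.

*Step 3: symmetry.* Negating all the $\alpha_i$ and $\beta_j$ produces the same threshold cuts with their sides exchanged, so it preserves (6). Step 2 used only (6), (M) and (E). Hence more than half of the $\alpha_i$ also lie within $R$ of the smallest eigenvalue. Some $\alpha_i$ is then within $R$ of both ends, which proves the claim. ∎

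## 5. Proof of Theorem 2

Let $X_1,\dots,X_n$ be independent standard Gaussian $d_1\times d_2$ matrices. Put
$$
u=t^2d_1,\qquad\varepsilon_a=\sqrt{d_a(d_a+u)/N}\ \le\ \sqrt2\,t\,d_a/\sqrt N\qquad(a=1,2).
$$
For $C$ large, the hypothesis on $n$ gives $\varepsilon_1\le\varepsilon_2\le1/500$. Whiten the larger side by setting
$$
G=\frac1{nd_1}\sum_\ell X_\ell^TX_\ell,\qquad Y_\ell=X_\ell G^{-1/2},\qquad F=\frac1{nd_2}\sum_\ell Y_\ell Y_\ell^T .
$$
The matrix $G$ is almost surely invertible because $nd_1\ge d_2$. For the data $Y$ we have $w(I,Q)=\mu(Q)$ and $w(P,I)=\operatorname{tr}(PF)/d_1$. So (M) holds as soon as $\|F-I\|\le\varepsilon$.

**Lemma 5.** With probability at least $1-e^{-u}$, the data $Y$ satisfy (E), and
$$
\|G-I\|\le10\varepsilon_2,\qquad\|F-I\|\le10\varepsilon_1,\qquad|\operatorname{tr}G/d_2-1|\le5\varepsilon_1 .
$$

*Proof.* We exclude four events. Each has probability at most $2\cdot9^{d_a}e^{-4(d_a+u)}\le e^{-u}/4$, with $a=1$ or $a=2$.

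*The marginals.* Suppose $\nu\ge N/d_a$. By (1) with $v=4(d_a+u)$, a $\chi^2_\nu/\nu$ variable is within $4\varepsilon_a+8\varepsilon_a^2\le5\varepsilon_a$ of $1$, except with probability $2e^{-4(d_a+u)}$. The same holds for any conditional expectation of this variable.

Since $\operatorname{tr}G/d_2\sim\chi^2_N/N$, this gives the trace bound. For a unit vector $\zeta$, we have $\zeta^TG\zeta\sim\chi_\nu^2/\nu$ with $\nu=N/d_2$. A $\frac14$-net then gives the bound on $\|G-I\|$.

For $F$, stack the $X_\ell$ and the $Y_\ell$ into $nd_1\times d_2$ matrices $X$ and $Y$. Left multiplication by an orthogonal matrix $O$ preserves the law of $X$, fixes $G$, and sends $Y$ to $OY$. So, conditionally on $G$, the matrix $Y$ is uniform on $\{Y:Y^TY=nd_1I\}$. In particular $Y$ and $G$ are independent, and
$$
\mathbb E[X_\ell X_\ell^T\mid Y]=Y_\ell\,(\mathbb EG)\,Y_\ell^T=Y_\ell Y_\ell^T .
$$
Thus, for a unit vector $\xi$, the variable $\xi^TF\xi$ is a conditional expectation of a $\chi^2_\nu/\nu$ variable with $\nu=N/d_1$. A $\frac14$-net gives the bound on $\|F-I\|$.

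*Condition (E).* It is trivial if $P=0$ or $Q=0$. Fix ranks $1\le r\le d_1/2$ and $1\le q\le d_2$, and let $m=\max\{r/d_1,q/d_2\}$. Let $U\in\mathbb R^{d_1\times r}$ and $V\in\mathbb R^{d_2\times q}$ have operator norm at most $1$.

The sum $\sum_\ell\|U^TX_\ell V\|_F^2$ is the Gaussian quadratic form with matrix $M=I_n\otimes UU^T\otimes VV^T$. Here $\|M\|\le1$ and $\|M\|_F^2\le\operatorname{tr}M\le nrq\le Nm/2$. By (1) with $v=Nm/200$, the sum is at most $0.61\,Nm$, except with probability $2e^{-Nm/200}$.

Take $\frac1{100}$-nets of the two operator-norm balls. They give at most
$$
201^{\,rd_1+qd_2}\le e^{11md_2^2}\le e^{Nm/400}
$$
pairs. The map $(U,V)\mapsto(U^TX_\ell V)_{\ell}$ is bilinear. Therefore
$$
\sum_\ell\|U^TX_\ell V\|_F^2\le\frac{0.61}{0.98^2}\,Nm\,\|U\|^2\|V\|^2\qquad\text{for all }U,V, \tag{7}
$$
except with probability $2e^{-Nm/400}\le2e^{-4(d_2+u)}$. Here we used $m\ge1/d_2$ and $N\ge500^2d_2(d_2+u)$. A union bound over the at most $d_2^2\le9^{d_2}$ choices of $(r,q)$ gives the fourth excluded event.

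Finally, write $P=UU^T$ and $Q=VV^T$, where $U$ and $V$ have orthonormal columns. Apply (7) to $U$ and $G^{-1/2}V$. Since $\|G^{-1}\|\le1/0.98$, we get $w(P,Q)\le0.61\,m/0.98^3\le\frac34m$. ∎

We now finish the proof of Theorem 2. On the event of Lemma 5, Proposition 4 applies to $Y$ with $\varepsilon=10\varepsilon_1$. By (2), the MLE for $X$ exists, is unique, and equals
$$
\hat\Theta=e^{-A}\otimes G^{-1/2}e^BG^{-1/2},\qquad\|A\|,\|B\|\le R_1:=1750\,\varepsilon_1\log d_1 .
$$
Every factorisation has the form $\hat\Theta_1=e^\gamma e^{-A}$, $\hat\Theta_2=e^{-\gamma}G^{-1/2}e^BG^{-1/2}$ for some $\gamma\in\mathbb R$. Since $\|\log G\|\le20\varepsilon_2$,
$$
d_{\rm op}(\hat\Theta_1,I)\le R_1+|\gamma|,\qquad d_{\rm op}(\hat\Theta_2,I)\le R_1+|\gamma|+20\varepsilon_2. \tag{8}
$$

For anchored factors, $\gamma=\operatorname{tr}A/d_1$, so $|\gamma|\le R_1$. Then (8) gives the stated rates, because $d_1^2/N=d_1/(nd_2)$ and $d_2^2/N=d_2/(nd_1)$. The factorisation used in the proof in [1] balances the MLE of $Y$. It has $2\gamma=\operatorname{tr}A/d_1+\operatorname{tr}B/d_2$, so again $|\gamma|\le R_1$.

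For balanced factors,
$$
2\gamma=\frac{\operatorname{tr}A}{d_1}+\frac{\operatorname{tr}B}{d_2}-\frac{\log\det G}{d_2}.
$$
Since $|\log(1+z)-z|\le z^2$ for $|z|\le\frac12$, Lemma 5 gives $|\log\det G|/d_2\le5\varepsilon_1+100\varepsilon_2^2$. Also,
$$
\varepsilon_2^2\le\varepsilon_2\qquad\text{and}\qquad\varepsilon_2^2=\frac{d_2}{nd_1}+\frac{t^2}n\le\frac{d_2}{nd_1}+t\sqrt{\frac{d_1}{nd_2}} .
$$
Substituting into (8) completes the proof. ∎

## 6. The added term is necessary for balanced factors

This section is not needed for Theorems 1 and 2. It justifies the correction described in Section 1.1.

**Proposition 6.** Let $k=2$ and $nd_1\ge d_2$, and put $\delta=(d_2-1)/(8nd_1)$. Outside an event of probability at most $e^{-2d_2\delta}$, the balanced factors of any MLE satisfy $d_{\rm op}(\hat\Theta_1,\Theta_1)\ge\delta$.

*Proof.* As before, take $\Theta=I$. By Gram–Schmidt, $\det(nd_1G)$ is a product of independent $\chi^2_{nd_1-j}$ variables, $0\le j<d_2$. Hence
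$$
\mathbb E\det G=\prod_{j=0}^{d_2-1}\Big(1-\frac j{nd_1}\Big)\le e^{-4d_2\delta}.
$$
By Markov's inequality, $\log\det G\le-2d_2\delta$ outside an event of the stated probability.

Optimality under scalar multiplication gives $\frac1N\sum_\ell x_\ell^T\hat\Theta x_\ell=1$. For balanced factors, therefore,
$$
1-\frac2{d_1}\log\det\hat\Theta_1=f_x(\hat\Theta)\le f_x(I\otimes G^{-1})=1+\frac{\log\det G}{d_2}\le1-2\delta .
$$
So some eigenvalue of $\log\hat\Theta_1$ is at least $\delta$. ∎

For example, take $d_1=2$, $t=1$ and $n=\lceil d_2^{3/2}\rceil$, and let $d_2\to\infty$. The hypothesis of [1, Theorem 1.11] holds. With probability tending to one, the error of the first balanced factor is at least a constant times $d_2^{-1/2}$, whereas the printed bound is $O(d_2^{-5/4})$. By Theorem 2, the anchored factor does attain the printed bound.
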